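\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Solution of the One Dimensional Asymptotic Plateau Problem in Asymptotically Conical Manifolds
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 58E10; Secondary 53C22.
\endgraf {\it Keywords:} Geodesic line, asymptotically conical manifold, min-max, Morse index}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}\quad
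Liu, Zhang and Zhou proved that any two antipodal points at infinity of an $n$-dimensional asymptotically conical manifold are joined by a geodesic line of Morse index at most $n-1$, provided that the opening angle is not of the form $\arcsin\frac1{2k+1}$ and that every exponential map is proper. We give a short proof, which does not use the properness assumption.

\quad\quad The min-max argument starts from one affine disc of curves, built on two minimising rays. This determines the lengths of the min-max segments up to an additive constant. An elementary estimate for the geodesic equation then shows that the segments neither drift to infinity nor twist.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The asymptotic Plateau problem asks for a complete minimal submanifold of a non-compact manifold $M$ with a given trace on the ideal boundary $\partial_\infty M$. In hyperbolic space it can be solved by minimisation, as Anderson \cite{a82} showed. We consider its one dimensional case on manifolds $M=(\R^n,g)$ asymptotic to a circular cone of opening angle $\alpha<\pi/2$ (see Section \ref{s3}), for which $\partial_\infty M=\mathbb S^{n-1}$. The solutions are \emph{geodesic lines}, that is, unit speed geodesics defined on all of $\R$; they need not be minimising or embedded. Minimisation fails here, since shortest segments between distant antipodal points leave every compact set.

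Escaping geodesics on complete planes were constructed by Bangert \cite{b81}. On asymptotically conical surfaces of nonnegative curvature, Carlotto--De Lellis \cite{cd19} used min-max methods and the Gauss--Bonnet formula to join any two antipodal ideal points by an embedded geodesic line of index at most one. In arbitrary dimension, Liu--Zhang--Zhou \cite[Theorem 1.2]{lzz} obtained the following.

\begin{thm}\label{old}
Let $(M,g)$ be an asymptotically conical manifold of dimension $n\ge2$, with positive decay rate and opening angle $\alpha\in(0,\pi/2)\setminus\{\arcsin\frac1{2k+1}\}_{k\in\mathbb N}$. Suppose that $\exp_x$ is proper for every $x\in M$. Then each $a\in\mathbb S^{n-1}$ admits a geodesic line $\Gamma$ of Morse index at most $n-1$ with $\partial_\infty\Gamma=\{a,-a\}$.
\end{thm}

The last condition means that $|\Gamma(t)|\to\infty$ and $\Gamma(t)/|\Gamma(t)|\to\pm a$ as $t\to\pm\infty$. The proof in \cite{lzz}, the only one we know of, takes about fifty pages. We prove the following stronger statement in a few.

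\begin{thm}\label{main}
Let $(M,g)$ be an asymptotically conical manifold of dimension $n\ge2$, with positive decay rate and opening angle $\alpha\in(0,\pi/2)\setminus\{\arcsin\frac1{2k+1}\}_{k\in\mathbb N}$. Then each $a\in\mathbb S^{n-1}$ admits a geodesic line $\Gamma$ of Morse index at most $n-1$ such that
\[
\dot\Gamma(t)\to a\qquad\text{as } t\to\pm\infty .
\]
In particular $\Gamma(t)/t\to a$ as $t\to\pm\infty$, so that $\partial_\infty\Gamma=\{a,-a\}$.
\end{thm}

\begin{rem}
(i) Theorem \ref{main} allows trapped geodesics. Whether properness can be dropped was left open in \cite[Remark 1.3(ii)]{lzz}, even for nonnegative sectional curvature.

(ii) Beyond basic facts on geodesics and the Brouwer degree, the proof uses one outside result: the classical index bound for min-max critical points in Hilbert space, stated as Theorem \ref{ls}. The index bound in \cite{lzz} is also obtained by quoting a result of this type.

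(iii) If $n\ge4$, the excluded angles can be admitted as well. This is shown in Remark \ref{exc}, which is not needed for Theorem \ref{main}.
\end{rem}

\subsection{Ideas of the proof of Theorem \ref{main}}

\emph{Step 1. Integrate the geodesic equation far from the origin $o$.} There it is a central force equation up to a small error. Hence $|\gamma|^2$ is convex and the angular momentum varies slowly. This gives a formula for geodesics that stay far from $o$, and a uniform rate at which outgoing geodesics settle on a direction (Sections \ref{s2} and \ref{s3}).

\medskip
\emph{Step 2. Find segments of length $2\rho+O(1)$.} Let $\sigma:\R\to M$ consist of two minimising rays from $o$ with directions $\pm a$. We use the disc of curves
\[
\sigma+\psi\,\xi,\qquad \xi\perp a,\quad |\xi|\le1,
\]
where $\psi$ is a fixed tent function. Its boundary curves have less energy than $\sigma$ and enclose $o$. Min-max then gives a geodesic from $\sigma(-\rho)$ to $\sigma(\rho)$ with index at most $n-1$ and length in $[2\rho,2\rho+C]$, where $C$ does not depend on $\rho$ (Section \ref{s4}).

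\medskip
\emph{Step 3. Let $\rho\to\infty$.} The lower length bound and Step 1 force the segments to meet a fixed ball. The upper length bound forces both ends of their limit to escape, and Step 1 identifies the two directions (Section \ref{s5}).

\begin{rem}
(i) The general plan, to take a limit of min-max segments after excluding drift and twisting, is that of \cite{cd19,lzz}. From \cite{lzz} we also take two ideas: an $(n-1)$-parameter family can be forced through $o$ for topological reasons, and the total angle swept by a geodesic of the cone obstructs drift.

(ii) The use of the convexity of $|\gamma|^2$, of angular momentum, and of a min-max level known up to a constant comes from celestial mechanics. The closest model is the construction of scattering orbits for the $N$-centre problem by Boscaggin--Dambrosio--Terracini \cite[Sections 2--4]{bdt}; see also \cite{ft,bbd}.

(iii) The simplification comes from the disc $\sigma+\psi\xi$ and from Lemma \ref{ode}. The disc replaces the homotopies of cone geodesics in \cite[Section 4]{lzz} and treats all $n\ge2$ at once. Since $\psi$ is independent of $\rho$, the local length bound, for which \cite[Section 3.1]{lzz} needs properness, reduces to the triangle inequality. Lemma \ref{ode} replaces the classification of cone geodesics, the blow-down arguments and the analysis of crossings of large spheres in \cite[Sections 2, 5.1 and 5.2]{lzz}.
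\end{rem}

\subsection{Notations}

We work in the Cartesian coordinates of $\R^n$, whose origin is $o$. Dots denote ordinary derivatives, and $|\cdot|$ and $x\cdot y$ are Euclidean. The norm and distance of $g$ are $|\cdot|_g$ and $d$. We put
\[
s:=\sin\alpha\in(0,1),
\]
so the hypothesis on $\alpha$ says that $1/s$ is not an odd integer. Along a curve $\gamma$ we write $r=|\gamma|$ and $\omega=\gamma/|\gamma|$, and its energy is $\E(\gamma)=\int|\dot\gamma|_g^2\,dt$. The Morse index of a geodesic segment is the index of the second variation of $\E$ with fixed endpoints. That of a geodesic line is the supremum over its compact subsegments.

\section{Two facts on standard cones}\label{s2}

The standard cone of opening angle $\alpha$ is $\R^n\setminus\{o\}$ with the metric $g_0=dr^2+s^2r^2g_{\mathbb S^{n-1}}$. Its Cartesian coefficients are homogeneous of degree zero, and
\begin{equation}\label{g0}
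|\dot\gamma|_{g_0}^2=\dot r^2+s^2r^2|\dot\omega|^2
=s^2|\dot\gamma|^2+(1-s^2)\dot r^2
=|\dot\gamma|^2-(1-s^2)r^2|\dot\omega|^2 .
\end{equation}
The first expression gives the radial Euler--Lagrange equation $\ddot r=s^2r|\dot\omega|^2$, and the second gives $s^2\ddot\gamma+(1-s^2)\ddot r\,\omega=0$. So the geodesic equation of $g_0$ is
\begin{equation}\label{central}
\ddot\gamma=-(1-s^2)|\dot\omega|^2\gamma .
\end{equation}

The second fact is that a small detour around the apex saves energy.

\begin{lem}\label{tent}
Let $\epsilon=(1-s^2)/4$ and let $a,\xi$ be orthonormal. The curve
$c_\xi(\tau)=\tau a+\epsilon(1-|\tau|)\xi$, $\tau\in[-1,1]$, avoids $o$, and
$\int_{-1}^1|\dot c_\xi|_{g_0}^2\,d\tau\le2-2\epsilon^2$.
\end{lem}

\begin{proof}
Along $c_\xi$ we have $0<r^2\le\tau^2+\epsilon^2$, $|\dot c_\xi|^2=1+\epsilon^2$ and $r^2|\dot\omega|=|c_\xi\wedge\dot c_\xi|=\epsilon$. Thus $r^2|\dot\omega|^2\ge1/2$ for $|\tau|\le\epsilon$. By \eqref{g0}, the integral is at most $2+2\epsilon^2-(1-s^2)\epsilon=2-2\epsilon^2$.
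\end{proof}

\section{Geodesics of asymptotically conical manifolds}\label{s3}

As in \cite[Section 3]{lzz}, an \emph{asymptotically conical manifold} with opening angle $\alpha\in(0,\pi/2)$ and decay rate $\mu>0$ is $M=\R^n$ with a $C^2$ Riemannian metric $g$ whose Cartesian coefficients satisfy
\begin{equation}\label{ac}
|\partial^I(g-g_0)(x)|=O(|x|^{-\mu-|I|})\qquad\text{as }|x|\to\infty,\quad |I|\le2 .
\end{equation}
Decreasing $\mu$, we assume $\mu<1$. The metric $g$ is uniformly equivalent to the Euclidean one, hence complete, and we regard all geodesics as defined on $\R$. They depend continuously on their initial data in $C^1_{\rm loc}$, since the Christoffel symbols are $C^1$.

\subsection{Geodesics far from the origin}

In this subsection, $C$ and the constants in $O(\cdot)$ do not depend on the geodesic.

\begin{lem}\label{ode}
There is $R\ge1$ such that the following holds for every unit speed geodesic $\gamma$ with $m:=r(0)\ge R$.
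\begin{enumerate}
\item[\rm(i)] If $\dot r(0)\ge0$, then for all $t\ge0$,
\[
r^2\ge m^2+t^2/2,\qquad |\dot\omega|\le Cm\,(m+t)^{-1-\mu}.
\]
Moreover, $\dot\gamma(t)-\omega(t)\to0$ as $t\to+\infty$.
\item[\rm(ii)] If $\dot r(0)=0$, put $u=\omega(0)$, $v=\dot\gamma(0)/|\dot\gamma(0)|$ and $\phi(t)=s^{-1}\arctan(t/m)$. Then, uniformly in $t\in\R$,
\[
r^2=(m^2+t^2)\big(1+O(m^{-\mu})\big),\qquad
\omega=u\cos\phi+v\sin\phi+O(m^{-\mu}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ac}, the Christoffel symbols of $g$ and $g_0$ differ by $O(r^{-1-\mu})$ for $r\ge1$. In that region \eqref{central} therefore gives
\[
\ddot\gamma=-(1-s^2)|\dot\omega|^2\gamma+O(r^{-1-\mu}).
\]
Let $J=\dot\gamma\gamma^{\top}-\gamma\dot\gamma^{\top}$ be the angular momentum matrix. Using $\frac12(r^2)''=|\dot\gamma|^2+\gamma\cdot\ddot\gamma$ with \eqref{g0}, and $\dot J=\ddot\gamma\gamma^{\top}-\gamma\ddot\gamma^{\top}$, we obtain
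\begin{equation}\label{three}
(r^2)''=2+O(r^{-\mu}),\qquad \dot J=O(r^{-\mu}),\qquad \dot\omega=r^{-2}J\omega .
\end{equation}
The last identity holds for any curve. Choose $R\ge1$ so that $(r^2)''\ge1$ wherever $r\ge R$.

(i) By this convexity, $r$ increases for $t\ge0$ and $r^2\ge m^2+t^2/2$. In particular $r\ge(m+t)/2$, and integrating $\dot J$ gives
\begin{equation}\label{J}
J(t)=J(0)+O\big((m+t)^{1-\mu}\big).
\end{equation}
Since $J(0)=O(m)$ and $m\ge1$, the bound on $\dot\omega=r^{-2}J\omega$ follows. As $t\to\infty$ we have $(r^2)''\to2$, hence $r/t\to1$ and $r\dot r/t\to1$. So $\dot\gamma-\omega=(\dot r-1)\omega+r\dot\omega\to0$.

(ii) By time reversal it suffices to take $t\ge0$. The formula for $r^2$ follows by integrating $(r^2)''=2+O(m^{-\mu})$ twice. The vectors $u,v$ are orthonormal, and $|\dot\gamma(0)|=s^{-1}+O(m^{-\mu})$ by \eqref{g0}. Thus $J(0)=\frac ms K+O(m^{1-\mu})$, where $K=vu^{\top}-uv^{\top}$. Now \eqref{J} and the formula for $r^2$ yield
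\[
r^{-2}J=\frac{m}{s(m^2+t^2)}K+O\big((m+t)^{-1-\mu}\big)=\dot\phi K+O\big((m+t)^{-1-\mu}\big).
\]
The matrices $e^{-\phi K}$ are orthogonal, so
\[
\Big|\frac d{dt}\big(e^{-\phi K}\omega\big)\Big|=\big|(r^{-2}J-\dot\phi K)\omega\big|\le C(m+t)^{-1-\mu}.
\]
Integration gives $\omega=e^{\phi K}u+O(m^{-\mu})$, and $e^{\phi K}u=u\cos\phi+v\sin\phi$.
\end{proof}

\subsection{A convergence lemma for almost minimising geodesics}

\begin{lem}\label{conv}
Let $\gamma_j$ be unit speed geodesics whose initial data converge to those of a geodesic $\gamma$. Let $l_j\to\infty$ and $x_j=\gamma_j(l_j)$. Suppose that
\[
l_j\le d(o,x_j)+C_0\qquad\text{and}\qquad x_j/|x_j|\to b
\]
for some constant $C_0$. Then $\dot\gamma(t)\to b$ as $t\to+\infty$.
\end{lem}

\begin{proof}
For $0\le t\le l_j$ we have $d(o,\gamma_j(t))\ge d(o,x_j)-(l_j-t)\ge t-C_0$. Hence $|\gamma(t)|\to\infty$, and there is a time $t_0>0$ at which $\gamma$ has $r>R$ and $\dot r>0$. The same holds at $t_0$ for $\gamma_j$ when $j$ is large, and $|\gamma_j(t_0)|$ is bounded. Apply Lemma \ref{ode}(i) to $\gamma_j(t_0+\cdot)$ and integrate the bound on $\dot\omega$. This gives
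\[
\Big|\frac{\gamma_j(t)}{|\gamma_j(t)|}-\frac{x_j}{|x_j|}\Big|\le C'(t-t_0)^{-\mu},\qquad t_0<t\le l_j,
\]
with $C'$ independent of $j$ and $t$. Letting $j\to\infty$ and then $t\to\infty$, we get $\gamma(t)/|\gamma(t)|\to b$. The last assertion of Lemma \ref{ode}(i) finishes the proof.
\end{proof}

\begin{cor}\label{rays}
For each $a\in\mathbb S^{n-1}$ there is a unit speed curve $\sigma:\R\to M$, geodesic on each side of $0$, such that $d(o,\sigma(t))=|t|$ for all $t$ and $\dot\sigma(t)\to a$ as $t\to\pm\infty$. In particular $\sigma(t)/t\to a$.
\end{cor}

\begin{proof}
Take minimising geodesics from $o$ to $\pm ja$. Along a subsequence they converge to minimising rays $\sigma_\pm$, and $\dot\sigma_\pm(t)\to\pm a$ by Lemma \ref{conv}. Put $\sigma(\pm t)=\sigma_\pm(t)$ for $t\ge0$.
\end{proof}

\section{Construction of min-max geodesic segments}\label{s4}

Fix $a\in\mathbb S^{n-1}$, a curve $\sigma$ as in Corollary \ref{rays}, and $\epsilon$ as in Lemma \ref{tent}.

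\subsection{A disc of curves}

Let $\D=\{\xi\in\R^n:\xi\perp a,\ |\xi|\le1\}$, a disc of dimension $n-1$. For $T>0$ put
\[
\psi(t)=\epsilon\max\{T-|t|,0\},\qquad \sigma_\xi=\sigma+\psi\,\xi\quad(\xi\in\D).
\]

\begin{lem}\label{disc}
If $T$ is large enough, then
\begin{enumerate}
\item[\rm(i)] $\displaystyle\max_{\xi\in\partial\D}\int_{-T}^T|\dot\sigma_\xi|_g^2\,dt<2T$;
\item[\rm(ii)] for each $t\in\R$, we have $\sigma(t)\cdot ta>0$ or $\psi(t)>|\sigma(t)|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\xi\in\partial\D$ and $\tau\in[-1,1]$, the difference
\[
T^{-1}\sigma_\xi(T\tau)-c_\xi(\tau)=T^{-1}\sigma(T\tau)-\tau a
\]
does not depend on $\xi$. It vanishes at $\tau=0$, and its derivative $\dot\sigma(T\tau)-a$ tends to $0$ in $L^2$ as $T\to\infty$, by dominated convergence. So it also tends to $0$ uniformly. Moreover $g(Tx)\to g_0(x)$ locally uniformly on $\R^n\setminus\{o\}$. Substituting $t=T\tau$, we get
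\[
\frac1T\int_{-T}^T|\dot\sigma_\xi|_g^2\,dt\longrightarrow\int_{-1}^1|\dot c_\xi|_{g_0}^2\,d\tau
\]
uniformly in $\xi\in\partial\D$. The limit is at most $2-2\epsilon^2$ by Lemma \ref{tent}.

(ii) Since $\sigma(t)/t\to a$, the first inequality holds outside a fixed compact interval. On that interval the second holds once $T$ is large.
\end{proof}

From now on $T$ is fixed as in Lemma \ref{disc}.

\subsection{Bounds for the min-max value}

For $\rho>T$, restrict the curves $\sigma_\xi$ to $[-\rho,\rho]$ and define
\begin{align*}
X_\rho&=\{\gamma\in W^{1,2}([-\rho,\rho],\R^n):\gamma(\pm\rho)=\sigma(\pm\rho)\},\\
\mathcal M_\rho&=\{H\in C^0(\D,X_\rho):H(\xi)=\sigma_\xi\text{ for }\xi\in\partial\D\},\\
\Lambda_\rho&=\inf_{H\in\mathcal M_\rho}\max_{\xi\in\D}\E(H(\xi)).
\end{align*}

\begin{lem}\label{level}
There is a constant $C_1$ such that, for all $\rho>T$,
\[
\max_{\xi\in\partial\D}\E(\sigma_\xi)<2\rho\le\Lambda_\rho\le2\rho+C_1 .
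\]
\end{lem}

\begin{proof}
The quantity $\E(\sigma_\xi)-2\rho=\int_{-T}^T|\dot\sigma_\xi|_g^2\,dt-2T$ is independent of $\rho$ and continuous in $\xi\in\D$. This gives the last inequality, and Lemma \ref{disc}(i) gives the first.

For the middle one, let $H\in\mathcal M_\rho$. On the cylinder $Z=\{\xi+ta:\xi\in\D,\ |t|\le\rho\}$ define a continuous map by $F(\xi+ta)=H(\xi)(t)$. At a point $z=\xi+ta$ of $\partial Z$ we have $F(z)=\sigma(t)+\psi(t)\xi$. If $\sigma(t)\cdot ta>0$, then $z$ and $F(z)$ both have positive inner product with $ta$. Otherwise $\psi(t)>|\sigma(t)|$ by Lemma \ref{disc}(ii). Then $|t|<T$, so $|\xi|=1$, and both have positive inner product with $\xi$.

Thus the linear homotopy from the identity to $F$ has no zero on $\partial Z$. By homotopy invariance of the Brouwer degree, $F$ takes the value $o$. So some $H(\xi)$ passes through $o$, and its length is at least $d(\sigma(-\rho),o)+d(o,\sigma(\rho))=2\rho$. By the Cauchy--Schwarz inequality, its energy is at least $2\rho$.
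\end{proof}

\subsection{Geodesic segments of bounded index}

We use the following standard result, which goes back to Lazer--Solimini \cite{ls88}; see \cite[Corollary 10.5]{g93}.

\begin{thm}\label{ls}
Let $f$ be a $C^2$ function on a Hilbert space $X$ which satisfies the Palais--Smale condition and has Fredholm Hessian at each critical point. Let $D$ be the closed unit ball of $\R^k$, let $h:\partial D\to X$ be continuous, and let $c=\inf_H\max_D f\circ H$, where $H:D\to X$ ranges over the continuous extensions of $h$. If $c>\max_{\partial D}f\circ h$, then $f$ has a critical point at level $c$ with Morse index at most $k$.
\end{thm}

\begin{prop}\label{seg}
For every $\rho>T$ there is a geodesic segment from $\sigma(-\rho)$ to $\sigma(\rho)$ with Morse index at most $n-1$ and length in $[2\rho,2\rho+C_1]$.
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{ls} for $\E$ on $X_\rho$, a translate of the Hilbert space $W^{1,2}_0$. Since $g$ is $C^2$ and $W^{1,2}\subset C^0$, the energy is $C^2$, with
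\begin{align}
d\E(\gamma)V&=\int 2g(\dot\gamma,\dot V)+(\partial_Vg)(\dot\gamma,\dot\gamma)\,dt,\notag\\
d^2\E(\gamma)(V,V)&=\int 2g(\dot V,\dot V)+4(\partial_Vg)(\dot\gamma,\dot V)+(\partial^2_{V,V}g)(\dot\gamma,\dot\gamma)\,dt.\label{hess}
\end{align}
Here the matrix $g$ and its coordinate derivatives are evaluated at $\gamma(t)$. The first term of \eqref{hess} is coercive. The other two define compact operators, because $W^{1,2}\subset C^0$ is compact. So the Hessian is Fredholm.

Suppose that $\E(\gamma_i)$ is bounded and $d\E(\gamma_i)\to0$. Along a subsequence there is $\gamma\in X_\rho$ with $V_i:=\gamma_i-\gamma\to0$ weakly in $W^{1,2}_0$ and uniformly. Then $\int g_{\gamma_i}(\dot\gamma,\dot V_i)\to0$, while $d\E(\gamma_i)V_i\to0$ gives $\int g_{\gamma_i}(\dot\gamma_i,\dot V_i)\to0$. Subtracting, we find $V_i\to0$ in $W^{1,2}_0$. This is the Palais--Smale condition.

By Lemma \ref{level} and Theorem \ref{ls}, there is a critical point with energy $\Lambda_\rho$ and index at most $n-1$. It is a geodesic of constant speed, so its length is $\sqrt{2\rho\Lambda_\rho}\in[2\rho,2\rho+C_1]$.
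\end{proof}

\section{Construction of min-max geodesic lines}\label{s5}

For each integer $j>T$, let $\Gamma_j:[-t_j^-,t_j^+]\to M$ be the segment given by Proposition \ref{seg} with $\rho=j$. We parametrise it by arc length, so that $|\Gamma_j|$ attains its minimum $m_j$ at $t=0$. Thus
\begin{equation}\label{data}
\Gamma_j(\pm t_j^\pm)=\sigma(\pm j)=\pm ja+o(j),\qquad 2j\le t_j^-+t_j^+\le2j+C_1 .
\end{equation}

\subsection{The segments meet a fixed ball}

The restriction on $\alpha$ is used only in the next lemma.

\begin{lem}\label{unif}
The sequence $(m_j)$ is bounded.
\end{lem}

\begin{proof}
Suppose that $m_j\to\infty$ along a subsequence. If $t=0$ were an endpoint of the interval, Lemma \ref{ode}(i) would give $|\Gamma_j|\ge\sqrt2\,j$ at the other endpoint. For large $j$ this contradicts \eqref{data}. So the minimum is interior, and Lemma \ref{ode}(ii) gives
\[
m_j^2+(t_j^\pm)^2=(1+o(1))j^2 .
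\]
Since $t_j^-+t_j^+\ge2j$, it follows that $t_j^\pm/j\to1$ and $m_j/j\to0$. Hence
\begin{equation}\label{ratio}
t_j^\pm/m_j\to\infty .
\end{equation}
The formula for $\omega$ in Lemma \ref{ode}(ii), at the two endpoints, now reads
\[
\pm a=u_j\cos\frac\pi{2s}\pm v_j\sin\frac\pi{2s}+o(1)
\]
with unit vectors $u_j,v_j$. Adding these two equations gives $\cos\frac\pi{2s}=0$. So $1/s$ is an odd integer, which is excluded.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{unif}, $d(o,\Gamma_j(0))\le C_2$ for some constant $C_2$. After passing to a subsequence, $(\Gamma_j(0),\dot\Gamma_j(0))$ converges, so $\Gamma_j$ converges in $C^1_{\rm loc}$ to a geodesic line $\Gamma$.

\medskip
\emph{Step 1. The ends of $\Gamma$.} Since $d(o,\sigma(\pm j))=j$, the triangle inequality gives $t_j^\pm\ge j-C_2$. Then \eqref{data} gives
\[
t_j^\pm\le d\big(o,\Gamma_j(\pm t_j^\pm)\big)+C_1+C_2 .
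\]
So Lemma \ref{conv} applies to $t\mapsto\Gamma_j(\pm t)$, with $l_j=t_j^\pm$ and $b=\pm a$. It shows that $\dot\Gamma(t)\to a$ as $t\to\pm\infty$.

\medskip
\emph{Step 2. The index of $\Gamma$.} Suppose that the form \eqref{hess} along $\Gamma$ is negative definite on an $n$-dimensional subspace of $W_0^{1,2}([-N,N],\R^n)$ for some $N$. Its coefficients along $\Gamma_j$ converge uniformly on $[-N,N]$ to those along $\Gamma$. For large $j$, the form along $\Gamma_j$ is therefore negative definite on the same subspace, and $[-N,N]\subset[-t_j^-,t_j^+]$. Extending the fields by zero contradicts Proposition \ref{seg}. Thus $\Gamma$ has index at most $n-1$.
\end{proof}

\begin{rem}\label{exc}
Theorem \ref{main} also holds for $s=\frac1{2k+1}$ whenever $2k(n-2)>n-1$. This covers every excluded angle if $n\ge4$, and all but $\arcsin\frac13$ if $n=3$. The reason is that winding costs index, an idea used by Tanaka \cite{t93} for singular potentials.

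Only Lemma \ref{unif} needs another argument. Suppose that $m_j\to\infty$; the proof of \eqref{ratio} is unchanged. The curves $m_j^{-1}\Gamma_j(m_jt)$ are geodesics of index at most $n-1$ for the metrics with coefficients $g(m_jx)$, which tend to $g_0$ in $C^2_{\rm loc}(\R^n\setminus\{o\})$. By \eqref{ratio} and Lemma \ref{ode}(ii), a subsequence converges in $C^1_{\rm loc}(\R)$ to a geodesic of the cone,
\[
c(t)=\sqrt{1+t^2}\,(u\cos\phi+v\sin\phi),\qquad \phi=(2k+1)\arctan t .
\]
As in Step 2, $c$ has index at most $n-1$. For $w\perp u,v$, the Killing field $(x\cdot v)w-(x\cdot w)v$ of $g_0$ restricts to the Jacobi field $\sqrt{1+t^2}\,(\sin\phi)\,w$ along $c$. These fields all vanish at the $2k+1$ times when $\phi\in\pi\mathbb Z$. By the Morse index theorem \cite[Theorem 15.1]{m63}, $c$ has index at least $2k(n-2)$, a contradiction.
\end{rem}

\end{document}
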